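\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Minimal Entropy Production and Maximal Efficiency of Brownian Motors Driven by Time-Dependent Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least entropy that a Brownian motor must produce when a time-varying temperature drives it against a load. The overdamped particle moves in an arbitrary static periodic potential, and the spatially uniform temperature follows an arbitrary protocol between $T_c$ and $T_h$. The answer depends on the potential through one number, $a=E(1/T_c-1/T_h)$, where $E$ is the largest barrier against backward motion. We prove that delivering work $W$ per cycle produces an entropy of at least $W/[T_h\sinh^2(a/8)]$. Equivalently, the ratio of work to rejected heat is at most $\tanh^2(a/8)$ times its Carnot value. The bound follows from an instantaneous inequality that also covers nonperiodic protocols and time-dependent forces and friction. It is optimal for every $E$, $T_c$ and $T_h$: we construct motors with position-dependent friction that approach it as closely as desired. With uniform friction it is approached in the limit of high barriers. At fixed barrier height, the best efficiency is therefore cubic in a small temperature difference. At fixed temperatures, it tends to the Carnot efficiency as the barrier grows. We also bound the performance of the same device as a refrigerator.
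\end{abstract}

\maketitle

\section{Introduction}

Brownian motors rectify thermal fluctuations when an external agent keeps them out of equilibrium \cite{reimann,hanggi}. One of the simplest such agents is a bath that is alternately heated and cooled. A particle in an asymmetric periodic potential then drifts and can lift a load, although the potential never changes and the bath has no temperature gradient. This is the temperature ratchet of Reimann, Bartussek, H\"au{\ss}ler and H\"anggi \cite{rbhh}. Its heat, work and entropy production are defined by stochastic thermodynamics \cite{sekimoto,seifert}.

Taye \cite{taye} recently studied the entropy production and extraction rates of active and passive Brownian particles under several time-dependent temperatures, forces and friction coefficients, and raised the problem of minimizing the entropy production. The force in that work is spatially uniform, so the particle always follows the net force and the temperature protocol delivers no work. With a ratchet potential, particular models were found to be inherently irreversible \cite{sokolov,parrondo}, and it has been argued that temperature ratchets cannot reach the Carnot limit (Ref.~\cite{reimann}, Sec.~6.9). The situation differs for a temperature that varies in space, where the overdamped motor reaches the Carnot efficiency quasistatically \cite{matsuo,asfaw,taye26}. For temperatures that vary in time, there are general bounds on power, efficiency and precision \cite{brandner,shiraishi,koyuk,fu}, but they do not lower the Carnot ceiling for a motor of arbitrarily small power. No-pumping theorems identify when periodic driving gives no current \cite{rahav,horowitz}. Zhang, Du and Lu \cite{zhang} gave a rule for choosing activation energies so that fast temperature oscillations drive a reaction cycle uphill. To our knowledge, the best efficiency of a temperature ratchet has not been determined.

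How much of the Carnot efficiency can such a motor reach? Let $E$ be the largest barrier against backward motion, set $k_B=1$, and define
\begin{equation}
\theta=\frac{T_h}{T_c}-1,\qquad a=E\left(\frac1{T_c}-\frac1{T_h}\right).
\label{eq:a}
\end{equation}
We show that the supremum of the efficiency over all potentials with this barrier, all friction profiles, all constant loads and all periodic temperature protocols between $T_c$ and $T_h$ is
\begin{equation}
\eta_*=\frac{\theta\tanh^2(a/8)}{1+\theta\tanh^2(a/8)} .
\label{eq:main}
\end{equation}
For comparison, the Carnot efficiency is $\eta_C=\theta/(1+\theta)$. The result assumes neither slow driving nor linear response.

The paper proceeds as follows. Section II introduces the model. In Section III, we bound the entropy production rate for arbitrary protocols. Section IV applies this bound to motors and refrigerators. In Section V, we construct motors that approach Eq.~(\ref{eq:main}). Section VI summarizes the results and their limitations.

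\section{The Model and Its Thermodynamic Relations}

Consider an overdamped particle in a potential $U(x)$ of period $L$, pulled toward negative $x$ by a net load $F(t)$. For a passive motor, $F$ is the external load. For the active motor of Ref.~\cite{taye}, it is the external load minus the propulsion force $\gamma v_0$, and the work considered below is net of the work supplied by propulsion. The probability density, periodic and normalized on $[0,L]$, obeys
\begin{equation}
\frac{\partial P}{\partial t}=-\frac{\partial J}{\partial x},\qquad
J=-\frac{1}{\Gamma(x,t)}\left[\big(U'(x)+F(t)\big)P+T(t)\frac{\partial P}{\partial x}\right].
\label{eq:fp}
\end{equation}
The friction coefficient is $\Gamma(x,t)=g(t)\gamma(x)$, with both factors positive. The functions $U$ and $\gamma$ are smooth and $L$-periodic. The protocols $T$, $F$ and $g$ are piecewise continuous and satisfy
\begin{equation}
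0<T_c\le T(t)\le T_h,\qquad F(t)\ge f>0 .
\end{equation}
For $t>0$ the density is positive and smooth in $x$. We write $\beta=1/T$, $\beta_h=1/T_h$, $\beta_c=1/T_c$ and $\Delta\beta=\beta_c-\beta_h$. Spatial integrals without limits run over one period.

The tilted potential and the barrier against backward motion are
\begin{equation}
V(x)=U(x)+fx,\qquad E=\max_{x\le x'}\,[V(x)-V(x')].
\label{eq:E}
\end{equation}
Since $E\le\max U-\min U$, the bounds of Secs.~III and IV remain true if $E$ is replaced by the amplitude of $U$.

The mean velocity is $v=\int J\,dx$, and heat is absorbed from the bath at the rate $\dot Q=\int J\,(U'+F)\,dx$. Integration by parts gives the first law $d\langle U\rangle/dt=\dot Q-Fv$. For the entropy $S=-\int P\ln P\,dx$ it gives
\begin{equation}
\frac{dS}{dt}=\dot e_p-\dot h_d,\qquad
\dot e_p=\int\frac{\Gamma J^2}{TP}\,dx,\qquad
\dot h_d=-\frac{\dot Q}{T},
\label{eq:balance}
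\end{equation}
where $\dot e_p$ and $\dot h_d$ are the entropy production and extraction rates.

For $U=0$ and uniform friction, the uniform density has $v=-F/\Gamma$ and $\dot e_p=\dot h_d=F^2/(\Gamma T)$. These are the long-time rates of Ref.~\cite{taye}, which vanish at the stall point $F=0$. A ratchet that holds a nonzero net load behaves differently. Equation~(\ref{eq:fp}) gives $\int(\Gamma J/P)\,dx=-FL\neq0$, so $\dot e_p>0$ at every instant, even at stall.

\section{Entropy Production under Time-Varying Temperature, Force and Friction}

In this section, we compare the entropy production rate with the progress made against the load. The comparison uses a weighted current $\int Jn\,dx$. The weight $n(x)$ must be independent of time, and it must work at every temperature between $T_c$ and $T_h$.

\subsection{Choice of the weight}

Let us fill each well of $V$ up to the level at which it would spill backward. The resulting level and the depth below it are
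\begin{equation}
Y(x)=\max_{x'\le x}V(x'),\qquad u(x)=Y(x)-V(x).
\end{equation}
Both functions are Lipschitz continuous. The level $Y$ is nondecreasing, while $u$ is periodic with $0\le u\le E$. We define
\begin{equation}
N(x)=\int_{-\infty}^x\gamma(x')\exp\left[\beta_hV(x')-\frac{\Delta\beta}{2}u(x')\right]dx',
\qquad n(x)=\frac{N'(x)}{N(x)}>0 .
\label{eq:N}
\end{equation}
The integral converges because $f>0$, and $N(x+L)=e^{\beta_hfL}N(x)$. Hence $n$ and $\psi=\ln N-\beta_hfx$ are periodic. Since $n=\beta_hf+\psi'$, the continuity equation gives
\begin{equation}
\int Jn\,dx=\frac{fv}{T_h}+\frac{d\langle\psi\rangle}{dt}.
\label{eq:Jn}
\end{equation}

\subsection{Bound on the entropy production rate}

Fix a time $t>0$ and put
\begin{equation}
y=\frac{\partial\ln P}{\partial x}+\beta(U'+F),\qquad
[\![A]\!]=\int\frac{TP}{\Gamma}\,A\,dx .
\end{equation}
Then $J=-(T/\Gamma)Py$, so that
\begin{equation}
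\dot e_p=[\![y^2]\!],\qquad \int Jn\,dx=-[\![yn]\!].
\label{eq:yy}
\end{equation}
We also introduce the periodic function
\begin{equation}
z(x)=\exp\left[\left(\frac{\beta_h+\beta_c}{2}-\beta\right)\left(u(x)-\frac E2\right)\right].
\end{equation}
The two factors in the exponent are at most $\Delta\beta/2$ and $E/2$ in magnitude. Therefore $|\ln z|\le a/4$, and
\begin{equation}
\frac{(1-z)^2}{4z}=\sinh^2\left(\frac{\ln z}{2}\right)\le\sigma,\qquad
\sigma\equiv\sinh^2\frac a8 .
\label{eq:z}
\end{equation}

From Eq.~(\ref{eq:N}) we have $\partial_x\ln(n/\gamma)=\beta_hV'-\Delta\beta\,u'/2-n$ almost everywhere. Adding $\partial_x\ln P$ and $\partial_x\ln z$, and using $V'+u'=Y'$, we obtain
\begin{equation}
\frac{\partial}{\partial x}\ln\frac{Pzn}{\gamma}
=y-n-(\beta-\beta_h)Y'-\beta(F-f).
\label{eq:logder}
\end{equation}
The function $Pzn/\gamma$ is positive, periodic and Lipschitz continuous, so its derivative integrates to zero. The last two subtracted terms in Eq.~(\ref{eq:logder}) are nonnegative, and $T/g$ does not depend on $x$. It follows that
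\begin{equation}
[\![\,zn(y-n)\,]\!]\ge0 .
\label{eq:key}
\end{equation}

We now subtract this quantity and complete the square, as in the classical proof of Hardy-type inequalities. This yields
\begin{align}
[\![\sigma y^2+yn]\!]&\ge
\Big[\!\!\Big[\,z\Big(n+\frac{1-z}{2z}\,y\Big)^2+\Big(\sigma-\frac{(1-z)^2}{4z}\Big)y^2\Big]\!\!\Big],\\
[\![(1+\sigma)y^2-yn]\!]&\ge
\Big[\!\!\Big[\,z\Big(n-\frac{1+z}{2z}\,y\Big)^2+\Big(\sigma-\frac{(1-z)^2}{4z}\Big)y^2\Big]\!\!\Big].
\end{align}
Both right-hand sides are nonnegative by Eq.~(\ref{eq:z}). With Eqs.~(\ref{eq:Jn}) and (\ref{eq:yy}), we arrive at our first result. {\it For every potential, every protocol and every initial distribution, at each time $t>0$,}
\begin{equation}
-\cosh^2\!\left(\frac a8\right)\dot e_p\;\le\;
\frac{fv}{T_h}+\frac{d\langle\psi\rangle}{dt}\;\le\;
\sinh^2\!\left(\frac a8\right)\dot e_p .
\label{eq:inst}
\end{equation}

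For $T_c=T_h$ and $F=f$, the middle expression is minus the housekeeping entropy production rate. Equation~(\ref{eq:inst}) then reduces to the known fact that this rate lies between zero and $\dot e_p$ \cite{hatano,vdb}. For $T_c<T_h$, the parameter $a$ limits how much a change of temperature can alter the relative weights of neighboring barriers. That such a change is needed for pumping is the content of the no-pumping theorems \cite{rahav,horowitz}.

\subsection{Protocols of finite duration}

Integrating Eq.~(\ref{eq:inst}) over any time interval, with mean displacement $\Delta x=\int v\,dt$ and entropy production $\Delta e_p=\int\dot e_p\,dt$, gives
\begin{equation}
\frac{f\,\Delta x}{T_h}\le\sinh^2\!\left(\frac a8\right)\Delta e_p+\max\psi-\min\psi .
\end{equation}
The boundary term depends on neither the protocol nor its duration. For uniform friction, Eq.~(\ref{eq:N}) shows that it is at most $\beta_h(\max U-\min U)+a/2$. The inequality applies in particular to the exponential and linear cooling and the time-dependent friction considered in Ref.~\cite{taye}, now in an arbitrary potential.

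\section{Efficiency under a Periodic Temperature}

From here on, the load is constant, $F=f$, and $T_c<T_h$. We take the protocols periodic in time and the system in its periodic state. The work per cycle is $W=f\oint v\,dt$, and the term containing $\psi$ integrates to zero. Equation~(\ref{eq:inst}) becomes
\begin{equation}
-\cosh^2\!\left(\frac a8\right)T_h\,\Delta e_p\;\le\;W\;\le\;\sinh^2\!\left(\frac a8\right)T_h\,\Delta e_p .
\label{eq:cycle}
\end{equation}
A flat potential has $a=0$ and delivers no work, as expected.

\subsection{Operation as a motor}

We regard each value of the temperature as one reservoir. The heat absorbed per cycle is then a signed measure on $[T_c,T_h]$, and we call the masses of its positive and negative parts $Q_{\rm in}$ and $Q_{\rm out}$. For $W>0$, the efficiency is $\eta=W/Q_{\rm in}$. If only $T_h$ and $T_c$ are used, $Q_{\rm in}$ is the usual net heat $Q_h$ drawn from the hot bath. Counting every instant with $\dot Q>0$ as input instead can only lower $\eta$.

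The first law and Eq.~(\ref{eq:balance}) give $W=Q_{\rm in}-Q_{\rm out}$ and
\begin{equation}
\Delta e_p=-\oint\frac{\dot Q}{T}\,dt\le\frac{Q_{\rm out}}{T_c}-\frac{Q_{\rm in}}{T_h}
=\frac{\theta Q_{\rm out}-W}{T_h},
\label{eq:clausius}
\end{equation}
with equality if only $T_h$ and $T_c$ are used. Inserting this in Eq.~(\ref{eq:cycle}) gives $(1+\sigma)W\le\sigma\theta Q_{\rm out}$. {\it Every temperature ratchet therefore satisfies}
\begin{equation}
\frac{W}{Q_{\rm out}}\le\theta\tanh^2\frac a8,\qquad\text{\it that is,}\qquad\eta\le\eta_* .
\label{eq:bound}
\end{equation}

Since $a=\theta E/T_h$, the two extreme regimes are
\begin{equation}
\eta_*\simeq\theta^3\left(\frac{E}{8T_h}\right)^2\quad(\theta\to0),\qquad
1-\frac{\eta_*}{\eta_C}\simeq\frac{4T_c}{T_h}\,e^{-a/4}\quad(E\to\infty).
\end{equation}
As an example, take $T_c=300$~K, $T_h=310$~K and $E=20\,T_h$. Then $\eta_*\approx2.3\times10^{-4}$, which is less than one percent of $\eta_C$. Reaching half of $\eta_C$ between these temperatures requires a barrier above $200\,T_h$.

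\subsection{Operation as a refrigerator}

Suppose that only $T_h$ and $T_c$ are used and that the load drives the particle backward, so that $W<0$. If $Q_c$ is the heat drawn from the cold bath, then $T_h\Delta e_p=|W|-\theta Q_c$. The left inequality in Eq.~(\ref{eq:cycle}) gives
\begin{equation}
\frac{Q_c}{|W|}\le\frac{T_c}{T_h-T_c}\,\tanh^2\frac a8 .
\label{eq:cop}
\end{equation}
The Carnot bound on the coefficient of performance is thus reduced by the same factor.

\section{Optimal Potentials and Temperature Protocols}

We now show that Eq.~(\ref{eq:bound}) cannot be improved. Let $E>0$ and $g=1$. The temperature is a square wave of period $\tau$ that spends fractions $d_h$ and $d_c=1-d_h$ of the time at $T_h$ and $T_c$. We first reduce a class of such motors to hopping models. We then design a hopping model that approaches $\eta_*$ and realize it with smooth potentials.

\subsection{Reduction to a hopping model under fast switching}

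The reduction of diffusion to hopping is classical \cite{kramers}, and rates averaged over fast temperature oscillations were used in Ref.~\cite{zhang}. We derive the version needed here because the heat absorbed at each switch must also be controlled.

In each phase $\nu\in\{h,c\}$, we rescale time so that the phase lasts $\tau$. This leaves time-integrated currents unchanged, and Eq.~(\ref{eq:fp}) becomes
\begin{equation}
J=-\frac1{r_\nu}\frac{\partial}{\partial x}\frac{P}{\mu_\nu},\qquad
\mu_\nu=e^{-\beta_\nu V},\qquad r_\nu=\frac{\gamma\,e^{\beta_\nu V}}{d_\nu T_\nu}.
\label{eq:mur}
\end{equation}
Divide $[0,L]$ into consecutive intervals $I_0,K_0,\dots,I_{M-1},K_{M-1}$, and let $I_M=I_0+L$. We call the $I_i$ wells and the $K_i$ links. On $I_i$ the potential has a constant value $V_i$, with $V_0=0$ and $V_M=H\equiv fL$. Define
\begin{equation}
Z_i^\nu=\int_{I_i}\mu_\nu\,dx,\qquad R_i^\nu=\int_{K_i}r_\nu\,dx .
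\end{equation}

Consider a sequence of motors with fixed $M$, along which all other parameters may vary. We assume that
\begin{enumerate}
\item[(i)] every $Z_i^\nu$ ($0\le i\le M$) and every $R_i^\nu$ ($0\le i<M$) has a finite positive limit;
\item[(ii)] the following quantity tends to zero:
\begin{equation}
\zeta=\sum_{\nu}\sum_{i<M}\left[\int_{I_i}r_\nu\,dx+\Big(1+\Delta\beta\int_{K_i}|V'|\,dx\Big)\int_{K_i}\mu_\nu\,dx\right].
\end{equation}
\end{enumerate}
By (i), $\Delta\beta V_i=\ln(Z_i^h/Z_i^c)$ and $\beta_\nu H=\ln(Z_0^\nu/Z_M^\nu)$ converge. Below, $\tau\le1$. The symbol $o(1)$ denotes terms that vanish along the sequence at fixed $\tau$. The constants $C$, and those implied by $O(\cdot)$, are independent of $\tau$ and of the member of the sequence.

{\it Probability in the links.} Work in one phase, drop the index $\nu$, and measure $t$ from the start of the phase. The stationary density of this phase is $\pi\propto\mu(x)\int_{-\infty}^xr\,dx'$. The integral changes by the bounded factor $e^{\beta H}$ over $[0,L]$, so $\mu/C\le\pi\le C\mu$ there. Put
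\begin{equation}
\phi=\frac P\pi,\qquad \chi=\max_x\phi-1,\qquad w=\int\pi\phi^2dx-1,\qquad
\rho=\int\frac{r\mu}{\pi}\,dx\le C .
\end{equation}
We have $0\le w\le\chi$, and $\chi$ is nonincreasing by the maximum principle. Since $\phi$ takes the value $1$ somewhere, the Cauchy--Schwarz inequality gives
\begin{equation}
\frac{dw}{dt}=-2\int\frac{\pi}{r\mu}\,(\partial_x\phi)^2dx\le-\frac{2\chi^2}{\rho}\le-\frac{2w^2}{\rho}.
\end{equation}
Hence $w(t)\le\rho/(2t)$. Integrating the first inequality from $t/2$ to $t$ gives $t\chi(t)^2/\rho\le w(t/2)\le\rho/t$. Thus $\chi(t)\le\rho/t$, and
\begin{equation}
P(x,t)\le C(1+1/t)\,\mu(x).
\label{eq:sup}
\end{equation}
The probability in the links is therefore $o(1)$, uniformly for $\sqrt\zeta\le t\le\tau$. It is also $o(1)$ at $t=0$, which is the end of the preceding phase.

{\it Currents through the links.} Let $p_i(t)$ be the probability in $I_i$, with $p_M=p_0$, and set
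\begin{equation}
q(x,t)=\int_0^tJ\,dt',\qquad G(x,t)=\int_0^t\frac P\mu\,dt'\ge0 .
\end{equation}
Then $\partial_xG=-rq$, and the mean of $G$ over $I_i$ is $\int_0^tp_i\,dt'/Z_i\le C\tau$. Choose points of $I_0$ and $I_M$ at which $G$ equals these means. Between them, the average of $q$ with weight $r$ is $O(\tau)$. The difference between the values of $q$ at two points is a change of probability, so it is at most $1$ in magnitude. Hence $|q|\le C$ everywhere.

By (ii), $G$ is then constant on each well up to $O(\zeta)$. By Eq.~(\ref{eq:sup}), $q$ is constant on each link up to $o(1)$ when $t\ge\sqrt\zeta$. Integrating $\partial_xG=-rq$ across $K_i$ gives
\begin{equation}
q(x,t)=\frac1{R_i}\int_0^t\left(\frac{p_i}{Z_i}-\frac{p_{i+1}}{Z_{i+1}}\right)dt'+o(1),
\qquad x\in K_i,\quad\sqrt\zeta\le t\le\tau .
\label{eq:q}
\end{equation}

{\it Fast switching.} The right-hand side of Eq.~(\ref{eq:q}) is $O(\tau)+o(1)$. In both phases, for $t\ge\sqrt\zeta$, each $p_i(t)$ therefore differs by $O(\tau)+o(1)$ from its value $\hat p_i$ at the start of the cycle. Substituting this back into Eq.~(\ref{eq:q}), we find
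\begin{equation}
\frac{q^\nu(x,\tau)}{\tau}=j_i^\nu(\hat p)+O(\tau)+o(1)\quad(x\in K_i),\qquad
j_i^\nu(p)\equiv\frac1{R_i^\nu}\left(\frac{p_i}{Z_i^\nu}-\frac{p_{i+1}}{Z_{i+1}^\nu}\right),
\label{eq:j}
\end{equation}
where $Z_i^\nu$ and $R_i^\nu$ now denote their limits. In the periodic state, $q^h(x,\tau)+q^c(x,\tau)=W/H$ for all $x$. Thus $\hat p$ satisfies, up to $O(\tau)+o(1)$, the linear equations
\begin{equation}
j_i^h(p)+j_i^c(p)=j\quad\text{for all }i,\qquad\sum_{i<M}p_i=1 .
\label{eq:chain}
\end{equation}
These are the stationary equations of an irreducible Markov chain. They have a unique solution $(p,j)$, and so $\hat p=p+O(\tau)+o(1)$.

Finally, $Q_h=\sum_i\int_{K_i}q^h(x,\tau)V'\,dx$. The variation of $q^h$ on $K_i$ is at most the sum of the probabilities in $K_i$ at the two switching times. By Eq.~(\ref{eq:sup}) and (ii), replacing $q^h$ by one of its values on each link changes $\Delta\beta\,Q_h$ by $o(1)$. {\it Taking the limit along the sequence and then letting $\tau\to0$, we conclude that}
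\begin{equation}
\frac{W}{\tau H}\to j,\qquad
\frac{\Delta\beta\,Q_h}{\tau}\to\sum_{i<M}j_i^h(p)\,\Delta\beta\,(V_{i+1}-V_i),
\label{eq:limit}
\end{equation}
{\it where the right-hand sides are evaluated at the limiting parameters.}

\subsection{The optimal hopping model}

The motor has two parts. A row of $m$ nearly level cells compresses the probability into its last well. The particle then climbs the whole height $H$ in a single step, using heat from the hot bath.

Fix $b>0$, a small $s>0$, $\alpha>\ln2$ and an integer $m$, and put
\begin{equation}
\lambda=\tanh\frac b8,\qquad\varepsilon=\frac{s}{\Delta\beta},\qquad
\beta_hH=m\lambda s-\alpha>0,\qquad M=2m+1 .
\end{equation}
Each link has a flat central part at a height $B_i$, joined to the adjacent wells by smooth monotone ramps. With $B=E-b/(2\Delta\beta)$, the levels are
\begin{equation}
\begin{aligned}
&V_{2k}=0,\quad V_{2k+1}=\varepsilon,\quad
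B_{2k}=B+\frac{b}{2\Delta\beta},\quad B_{2k+1}=B-\frac{b}{2\Delta\beta}\qquad(0\le k<m),\\
&V_{2m}=0,\quad B_{2m}=B+H,\quad V_M=H .
\end{aligned}
\label{eq:levels}
\end{equation}
We require $b\le a$ and $s<a$. Then $V$ ranges over $[0,E]$ in the row of cells, and it drops by $B<E$ in the last link. The barrier of Eq.~(\ref{eq:E}) is therefore exactly $E$.

We choose the time fractions so that
\begin{equation}
\frac{d_hT_h}{d_cT_c}=e^{-\Delta\beta B},\qquad\text{which gives}\qquad
\frac{r_c}{r_h}=e^{\Delta\beta(V-B)} .
\label{eq:duty}
\end{equation}
In both realizations below, only the flat part of a link contributes to $R_i^\nu$ in the limit, so $R_i^c=R_i^he^{\Delta\beta(B_i-B)}$. The high links thus conduct mainly in the hot phase and the low links mainly in the cold phase. In terms of $\Phi_i=p_i/Z_i^h$, for which $\Phi_M=e^{\beta_hH}\Phi_0$, the currents are $j_i^\nu=X_i^\nu/R_i^h$ with
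\begin{equation}
X_i^h=\Phi_i-\Phi_{i+1},\qquad
X_i^c=e^{-\Delta\beta(B_i-B)}\left(\Phi_ie^{\Delta\beta V_i}-\Phi_{i+1}e^{\Delta\beta V_{i+1}}\right).
\end{equation}

We prescribe the stationary state, up to normalization, and then choose the resistances that produce it:
\begin{equation}
\Phi_{2k}=e^{k\lambda s}\ \ (k\le m),\qquad
\Phi_{2k+1}=\Phi_{2k}\,e^{-(1-\lambda)s/2}\ \ (k<m),\qquad
R_i^h=X_i^h+X_i^c .
\label{eq:design}
\end{equation}
If these resistances are positive, all links carry the same total current. The normalized state then solves Eq.~(\ref{eq:chain}) with $j>0$, and the share of the current carried in the hot phase is $h_i=j_i^h/j=X_i^h/(X_i^h+X_i^c)$.

For the two links of cell $k$, we have
\begin{align}
X_{2k}^h&=\Phi_{2k}\big[1-e^{-(1-\lambda)s/2}\big],&
X_{2k}^c&=-\Phi_{2k}\,e^{-b/2}\big[e^{(1+\lambda)s/2}-1\big],\\
X_{2k+1}^h&=-\Phi_{2k+2}\big[1-e^{-(1+\lambda)s/2}\big],&
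X_{2k+1}^c&=\Phi_{2k+2}\,e^{b/2}\big[e^{(1-\lambda)s/2}-1\big].
\end{align}
Because $(1+\lambda)/(1-\lambda)=e^{b/4}$, the ratios $X_{2k}^c/X_{2k}^h$ and $X_{2k+1}^h/X_{2k+1}^c$ both equal $-e^{-b/4}+O(s)$. Here the constant in $O(s)$ depends only on $b$. Both resistances are therefore positive for small $s$, and
\begin{equation}
h_{2k}-h_{2k+1}=\frac{1+e^{-b/4}}{1-e^{-b/4}}+O(s)=\frac1\lambda+O(s).
\end{equation}
For the last link,
\begin{equation}
X_{2m}^h=e^{\beta_hH}(e^\alpha-1),\qquad
X_{2m}^c=e^{\beta_hH}\big(e^{\alpha-\Delta\beta H}-1\big)>-e^{\beta_hH}.
\end{equation}
Its resistance exceeds $e^{\beta_hH}(e^\alpha-2)>0$, and $h_{2m}\le(e^\alpha-1)/(e^\alpha-2)$.

We insert these shares in Eq.~(\ref{eq:limit}) and use $ms=(\beta_hH+\alpha)/\lambda$. In the limit,
\begin{equation}
\frac\theta\eta=\frac{\Delta\beta\,Q_h}{\beta_hW}
=\frac{ms\,[\lambda^{-1}+O(s)]}{\beta_hH}+\theta h_{2m}
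\le\left(1+\frac{\alpha}{\beta_hH}\right)\left[\coth^2\frac b8+O(s)\right]+\theta\,\frac{e^\alpha-1}{e^\alpha-2}.
\label{eq:ratio}
\end{equation}
Taking $s$ small, $\alpha$ large and then $m$ large brings the right-hand side as close as desired to $\theta+\coth^2(b/8)$. This should be compared with Eq.~(\ref{eq:main}), which reads
\begin{equation}
\frac{\theta}{\eta_*}=\theta+\coth^2\frac a8 .
\label{eq:target}
\end{equation}
It remains to find smooth motors that satisfy (i) and (ii) and have the resistances (\ref{eq:design}) in the limit, with $b$ equal or close to $a$.

\subsection{Position-dependent viscous friction}

Fix $E$, $T_c$, $T_h$ and $L$, and take $b=a$. Give each flat part and each ramp a width $\delta$, and share the remaining length equally among the wells. This defines $V$, and with it $f=H/L$ and $U=V-fx$. Let $\gamma(x)$ be the constant $\delta$ plus one smooth nonnegative bump inside each flat part. The bump in $K_i$ has the integral $d_hT_he^{-\beta_hB_i}R_i^h$, with $R_i^h$ taken from Eq.~(\ref{eq:design}).

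As $\delta\to0$, the range and the total variation of $V$ over one period stay fixed. The $Z_i^\nu$ have positive limits, the link resistances tend to the prescribed values, and $\zeta=O(\delta)$. Hence Eq.~(\ref{eq:ratio}) applies. For a square wave, Eq.~(\ref{eq:clausius}) is an equality and reads $T_h\Delta e_p/W=\theta/\eta-\theta-1$. Together with the bounds of Sec.~IV, this proves our main result. {\it For all $E>0$ and $0<T_c<T_h$,}
\begin{equation}
\inf\frac{\Delta e_p}{W}=\frac1{T_h\sinh^2(a/8)},\qquad
\sup\eta=\frac{\theta\tanh^2(a/8)}{1+\theta\tanh^2(a/8)} ,
\label{eq:sharp}
\end{equation}
{\it where the extrema run over all potentials, friction profiles, constant loads and periodic protocols with backward barrier $E$ and $W>0$.}

\subsection{Uniform viscous friction}

When the barriers are high, the widths of the links can play the role of the friction bumps. Let $\eta_u(E,T_c,T_h)$ be the supremum of the efficiency over motors with constant friction. Consider any sequence of parameters along which $E/T_h\to\infty$, while $\theta$ stays bounded and $a$ stays bounded away from zero. Passing to a subsequence, we may assume that $\theta\to\theta_\infty\ge0$ and $a\to a_\infty\in(0,\infty]$.

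Fix $b$, $s$, $\alpha$ and $m$ as above, with $b+s<a_\infty$. Let $B_-=E-b/\Delta\beta$ be the height of the low links. Then
\begin{equation}
\omega\equiv\beta_h(B_--\varepsilon)=\frac{E}{T_h}\left(1-\frac{b+s}{a}\right)\to\infty,
\qquad a=\frac{\theta E}{T_h}=O(\omega).
\end{equation}
Rescaling length and time does not change $\eta$, so we may choose $L$ and the constant $\gamma$ freely. We take
\begin{equation}
\gamma=d_hT_h\,e^{-\beta_h(B_-+\varepsilon)} .
\end{equation}
For $i<M$, the well $I_i$ is given the length $e^{\beta_hV_i}$, and the flat part of $K_i$ the length $R_i^h\,e^{\beta_h(B_-+\varepsilon-B_i)}$, with $R_i^h$ taken from Eq.~(\ref{eq:design}).

In the hot phase we then have $Z_i^h=1$ for $i<M$, $Z_M^h=e^{-\beta_hH}$, and $\int_{I_i}r_h\,dx\le e^{-\omega}$ for $i<M$. Each flat part has exactly the prescribed resistance. Since $B_i\ge B_-$, it contributes at most $R_i^he^{-\omega}$ to $\int\mu_h\,dx$. We make the ramps so narrow that they add at most $e^{-\omega}$ to $\int r_h\,dx$ and to $\int\mu_h\,dx$.

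In the cold phase, $\mu_c\le\mu_h$ on $[0,L]$ because $V\ge0$ there, and $r_c\le e^{b/2+\Delta\beta H}r_h$ by Eq.~(\ref{eq:duty}). The quantities $\Delta\beta V_i$, $\Delta\beta(B_i-B)$ and $\Delta\beta H=\theta\beta_hH$ all converge, so (i) holds. Also $\Delta\beta\int_{K_i}|V'|\,dx\le2(a+\Delta\beta H)=O(\omega)$. Therefore $\zeta=O(\omega e^{-\omega})$, and (ii) holds.

Equation~(\ref{eq:ratio}) now gives $\limsup\theta/\eta_u\le\theta_\infty+\coth^2(b/8)$ for every $b<a_\infty$. We let $b\to a_\infty$, compare with Eq.~(\ref{eq:target}), and use $\eta_u\le\eta_*$. {\it For bounded $\theta$ and $a$ bounded away from zero, motors with uniform friction satisfy}
\begin{equation}
\frac{\eta_u}{\eta_*}\to1\qquad\text{\it as}\qquad\frac{E}{T_h}\to\infty .
\end{equation}
In particular, $\eta_u/\eta_C\to\tanh^2(a/8)$ when $T_c\to T_h$ at fixed $a$. At fixed temperatures, $\eta_u\to\eta_C$ as $E\to\infty$. Every individual temperature ratchet is irreversible, in agreement with Refs.~\cite{reimann,sokolov}, but the gap to the Carnot efficiency can be made arbitrarily small.

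\section{Summary and Conclusion}

We studied a Brownian particle in an arbitrary periodic potential under time-dependent temperature, force and friction. Equation~(\ref{eq:inst}) bounds its entropy production rate at every instant without requiring a solution of the Fokker--Planck equation. For a motor working against a constant load, this bound leads to the exact optimum in Eq.~(\ref{eq:sharp}). The optimum is approached by a fast square wave acting on a long row of alternating high and low links, followed by one large step.

The results have three limitations. First, they concern overdamped motion along one coordinate, with the usual overdamped definition of heat. A particle with mass also exchanges kinetic energy with the baths at each switch \cite{schmiedl}, and this additional loss would penalize fast switching. Second, for uniform friction and moderate barriers, $\eta_*$ is an upper bound that we have not shown to be optimal. Third, we do not claim that the refrigerator bound (\ref{eq:cop}) is optimal.

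In conclusion, a temperature difference imposed in time is a weaker resource for a motor with a static potential than the same difference imposed in space. It can be used at an efficiency close to Carnot's only when the barrier against backward motion is several times $T_cT_h/(T_h-T_c)$.

\section*{Data Availability Statement}

The work is entirely analytical, and no data were generated.

\end{document}
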